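# Universal Decoding of Polar Codes in Quasi-Polynomial Time, with an Application to the Interference Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** A polar code designed for the binary symmetric channel is known to be universal under maximum-likelihood (ML) decoding, but not under successive cancellation decoding. Efficient universal polar schemes, including those for the interference channel, therefore change the code. We prove that the unmodified code can be decoded in quasi-polynomial time on every binary-input memoryless channel whose symmetric capacity exceeds that of the design channel. Up to a negligible term, the error probability obeys the usual successive cancellation bound for the design channel. The proof rests on a separation theorem that holds for every synthesized channel of the binary symmetric channel. As a consequence, unmodified polar codes achieve the Han–Kobayashi region of every discrete memoryless interference channel, with no chaining or alignment of indices.

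## I. Introduction

Arıkan's polar codes [1] achieve the symmetric capacity of a binary-input memoryless channel under successive cancellation decoding (SCD). Their information set depends on the channel. Hassani, Korada and Urbanke [2] showed that one information set cannot in general serve two channels of equal capacity under SCD without a loss of rate.

This is an obstacle for the interference channel (IC), where the Han–Kobayashi strategy [3] asks both receivers to decode the common messages. Wang and Şaşoğlu [4] overcame it with additional polarization stages. Zheng, Ling, Chen and Tao [5] used partially-joint decoding and a chain of blocks. These remedies come from the universal constructions of [6] and [7], and they alter the encoder.

The code itself is not the obstacle. Şaşoğlu [8] proved that, under ML decoding, a polar code for the binary symmetric channel (BSC) is good for every binary memoryless symmetric (BMS) channel of the same capacity. Sutter and Renes [9] treated more capable channels in general, and showed that SCD suffices on less noisy ones. Zheng et al. end their paper by asking whether an ML-like decoder, together with a suitable code structure, can keep this universality at low complexity. Abbe, Sandon and Sprumont [10] recently obtained quasi-linear decoding up to capacity for tensor Reed–Muller codes, which select rows of Arıkan's matrix by a different rule. For the polar code itself, we know of no earlier subexponential-time decoder that works on all channels of larger capacity.

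We give such a decoder. It runs in time $2^{(\log N)^{O(1)}}$ at block length $N$, and it needs no change to the encoder or the information set. We then use it to achieve the Han–Kobayashi region with ordinary BSC polar codes.

The decoder merges lists of likely words on larger and larger sets of coordinates, in the manner of recursive ML decoding [11]. The work lies in proving that short lists suffice. For this we show that, after a bounded number of polarization steps, every synthesized channel of one BSC is separated from its counterpart for any better BSC. Thresholds of individual synthesized erasure channels were studied by Ordentlich and Roth [12]. Our use of influence inequalities follows the ideas of [13] and [14]. The application to the IC uses the sliding-window idea of Wang et al. [15].

We do not obtain polynomial time for the unmodified code, and the exponent in our bound is not explicit. If an arbitrarily small additional fraction of the indices may be frozen, a simpler argument gives time $O(N\log N)$.

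Section II states the results, and Section III collects the tools. Section IV explains the approach, Section V describes the decoder, and Section VI analyzes it. Section VII treats interference networks, and Section VIII concludes.

*Notations:* $N=2^n$. Information is measured in bits, $\log$ has base two, and $h$ is the binary entropy function. $I(W)$ is the symmetric capacity of $W$, and $Z(W)$ is its Bhattacharyya parameter. $V_q$ is the BSC with crossover probability $q$. The number of ones in a binary string $j$ is $|j|$. All alphabets are finite, and an arithmetic operation on likelihoods has unit cost.

## II. Problem Statement

### A. Channel Model and Polar Codes

Put $f_0=(1,0)$ and $f_1=(1,1)$. For $j\in\{0,1\}^m$ let $g_j=f_{j_1}\otimes\cdots\otimes f_{j_m}$. These are the rows of Arıkan's matrix, with the bit-reversal permutation omitted. Indices are ordered lexicographically. For $\mathcal A\subseteq\{0,1\}^m$, let $\mathcal C(\mathcal A)$ be the binary span of $\{g_j:j\in\mathcal A\}$.

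The synthesized channel $W^j$ is obtained from $W$ by reading $j_1,j_2,\ldots$ in turn, and applying the minus transform for each 0 and the plus transform for each 1.

**Definition 1.** A set $\mathcal A\subseteq\{0,1\}^n$ is *designed for* $V_p$ if $Z(V_p^i)\le 1/2$ for all $i\in\mathcal A$.

This covers the standard constructions. For example, if $0<\beta<1/2$, the set

$$\mathcal A=\{i:Z(V_p^i)\le 2^{-N^\beta}\}\tag{1}$$

has rate tending to $1-h(p)$ [16]. As in [1], messages are uniform, and frozen bits are uniform and known to the receiver. On a symmetric channel the frozen bits may be set to zero.

### B. The Han–Kobayashi Rate Region

**Definition 2.** In a discrete memoryless interference network, let $U_1,\ldots,U_\kappa$ be conditionally independent given a time-sharing variable $Q$. Each $U_k$ belongs to one sender, whose input is a function of $Q$ and its own components. Receiver $l$ observes $Y_l$ and decodes the components in a set $\mathcal D_l$. Let $\mathcal R$ be the set of nonnegative rate tuples satisfying

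$$\sum_{k\in\mathcal S}R_k\le I(U_{\mathcal S};Y_l\mid U_{\mathcal D_l\setminus\mathcal S},Q)\qquad\text{for all }l\text{ and all }\mathcal S\subseteq\mathcal D_l.\tag{2}$$

For the two-user IC, give each sender a private and a common component. Let each receiver decode its own private component and both common ones. Add each sender's two rates and take the closure of the union over distributions and input maps. The result is the Han–Kobayashi region [3]; see also [5, Theorem 1].

### C. Universal Decoding

**Theorem 1.** Let $0<p<1/2$ and $1-h(p)<C\le1$. There are constants $K$ and $n_0$, depending only on $p$ and $C$, with the following property. Let $n\ge n_0$, let $\mathcal A\subseteq\{0,1\}^n$ be designed for $V_p$, and let $W$ be any binary-input memoryless channel with $I(W)\ge C$. Then the polar code with information set $\mathcal A$ can be decoded on $W$ in time $2^{O((\log N)^K)}$, with block error probability at most

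$$\sum_{i\in\mathcal A}Z(V_p^i)+N^{-\log N}.\tag{3}$$

*Proof:* See Section VI. ∎

The sum in (3) is Arıkan's bound for SCD on the design channel. The receiver uses its knowledge of $W$, while the encoder needs none.

**Theorem 2.** Every tuple in $\mathcal R$ can be approached, with vanishing error probability and quasi-polynomial decoding time, by a fixed finite number of length-$N$ codes of the form (1). These codes are encoded independently and combined symbol by symbol over $N$ channel uses. In particular, this holds throughout the Han–Kobayashi region of every two-user discrete memoryless IC.

*Proof:* See Section VII. ∎

## III. Polar Coding Preliminaries

### A. Soft Bits

Let $U$ be a BMS channel with finite log-likelihood ratios. Let $L$ be its natural log-likelihood ratio when 0 is sent, and call $t=\tanh(L/2)$ its *soft bit*. Given $|t|$, the soft bit equals $\pm|t|$ with probabilities $(1\pm|t|)/2$. Define

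$$\chi=\mathbb E t^2=\mathbb E t,\qquad \mu=1-\chi .$$

Since $Z=\mathbb E e^{-L/2}=\mathbb E\sqrt{1-t^2}$, we have

$$\mu\le Z\le\sqrt\mu\le1-\chi/2.\tag{4}$$

If $t_1,t_2$ are independent copies of $t$, the soft bits of $U^-$ and $U^+$ are

$$t_1t_2\qquad\text{and}\qquad\frac{t_1+t_2}{1+t_1t_2}.\tag{5}$$

Averaging over the signs gives $\mu^+=\mathbb E\big[(1-t_1^2)(1-t_2^2)/(1-t_1^2t_2^2)\big]$. It follows that

$$\mu^-=2\mu-\mu^2,\qquad \mu^2\le\mu^+\le\mu,\qquad 2\chi(1-\chi)\le\chi^+\le2\chi.\tag{6}$$

We also use the following facts from [1]:

$$Z^-\le2Z-Z^2,\qquad Z^+=Z^2,\qquad I(U^-)+I(U^+)=2I(U).\tag{7}$$

The error probability of SCD is at most the sum of $Z$ over the information indices. Moreover $1-I(U)\le Z(U)$, because $h(x)\le2\sqrt{x(1-x)}$.

Every word in $g_j+\operatorname{span}\{g_{j'}:j'>j\}$ has weight at least $2^{|j|}$. To see this, write the word as $(a+b,b)$ and use induction. If $j_1=0$, its weight is at least that of $a$. If $j_1=1$, then $a=0$ and its weight is twice that of $b$.

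A plus step always leaves some probability of a nearly useless output.

**Lemma 1.** Let $L^+$ be the log-likelihood ratio of $U^+$. For $0<\gamma\le1$,

$$\Pr\{|L^+|\le\gamma\}\ge\frac{\gamma Z(U)^2}{40\ln(4/Z(U))},\qquad\text{and}\qquad \mu(U^+)\ge\frac{Z(U^+)}{60\ln(4/Z(U^+))}.$$

*Proof:* See Appendix A. ∎

### B. Comparison with the BSC

The next lemma is the basis of the ML result in [8]. We include its short proof.

**Lemma 2.** Let $W$ be a BMS channel with $I(W)\ge1-h(q)$. Let $X$ be any random binary vector, and let $Y$ and $Y'$ be its outputs under $W$ and $V_q$. Then $H(X|Y)\le H(X|Y')$.

*Proof:* The channel $W$ is equivalent to a BSC with a random crossover probability $\epsilon$ known to the receiver, where $\mathbb Eh(\epsilon)\le h(q)$. A Bernoulli($a$) input has mutual information $\mathbb E[h(a*\epsilon)-h(\epsilon)]$, where $*$ is binary convolution. The function $v\mapsto h(a*h^{-1}(v))-v$ is convex by Mrs. Gerber's lemma [17], and it is nonincreasing by data processing. This proves the claim for one coordinate. For a vector, replace $V_q$ by $W$ in one coordinate at a time, conditioning on all the other outputs. ∎

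### C. Three Inequalities on the Cube

Let $z$ have independent Bernoulli($q$) coordinates, with $q$ in a fixed compact subset of $(0,1/2)$. Write $z^{(i)}$ for $z$ with coordinate $i$ flipped, and put

$$D_if(z)=f(z)-f(z^{(i)}),\qquad \mathcal E(f)=\sum_i\|D_if\|_2^2 .$$

There is a constant $C_0$, independent of the dimension, such that

$$\mathbb E[f^2\ln f^2]-\mathbb Ef^2\ln\mathbb Ef^2\le C_0\,\mathcal E(f),\tag{8}$$

$$\operatorname{Var}f\le C_0\sum_i\frac{\|D_if\|_2^2}{1+\ln(\|D_if\|_2/\|D_if\|_1)}.\tag{9}$$

Here (8) is the logarithmic Sobolev inequality [18, Chapter 5], and (9) is Talagrand's inequality [19]. Terms with $D_if=0$ are omitted.

The third inequality follows from the theorem of Tillich and Zémor [13].

**Proposition 1 ([13]).** For $0<q<q'<1/2$ there is $c>0$ with the following property. If a binary linear code of any length has minimum distance at least $d$ and ML block error probability at most $1/2$ on $V_{q'}$, then its ML block error probability on $V_q$ is at most $e^{-cd}$.

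## IV. An Overview of the Approach

### A. Local Codes

Coordinates of a codeword are indexed by $\{0,1\}^n$. A *window of level $m$* is a set of $2^m$ coordinates obtained by fixing the last $n-m$ bits of the coordinate index. Each window of level $m+1$ is the union of two windows of level $m$.

**Definition 3.** Let $\mathcal A_m$ be the set of length-$m$ prefixes of the elements of $\mathcal A$. The *local code* of level $m$ is $\mathcal C_m=\mathcal C(\mathcal A_m)$.

The restrictions of $g_{j0}$ and $g_{j1}$ to either half of a window are $g_j$ or zero. Hence both halves of a word of $\mathcal C_{m+1}$ lie in $\mathcal C_m$.

By (6), one step at most doubles $\chi$. If $\mathcal A$ is designed for $V_p$, then (4) gives

$$\chi(V_p^j)\ge2^{-n-1}\qquad\text{for all }j\in\mathcal A_m,\ m\le n.\tag{10}$$

**Remark 1.** Short windows carry no redundancy. Every $j\in\{0,1\}^m$ has $\chi(V_p^j)\ge\chi(V_p)^{2^m}$. If $2^m\le cn$ for a small constant $c$, then (4) and (7) show that $j$ followed by $n-m$ ones belongs to the set (1). Thus $\mathcal C_m$ is the whole space, and the code cannot be decoded as a concatenated code with an inner code of constant length.

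### B. The General Idea

We will show that each local code is nearly decodable on a BSC slightly better than $V_p$. Lemma 2 then transfers this property to $W$.

The difficulty is that $\mathcal A_m$ contains unpolarized and bad indices, which become good only at later levels. We need almost all of them to be reliable on the better BSC. Knowing that a vanishing fraction are unreliable is far too weak for our purpose. The following theorem has no exceptional indices.

**Theorem 3 (Separation).** For $0<p'<p<1/2$ there is an integer $T$ such that

$$Z(V_{p'}^j)<\mu(V_p^j)\qquad\text{for every binary string }j\text{ of length at least }T.$$

*Proof:* See Appendix B. ∎

By (6) and (7), the erasure recursion bounds $Z$ from above and $\mu$ from below. After level $T$, the two BSCs can therefore be compared through two distinct erasure channels, whose trajectories move apart. This gives the next lemma.

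**Lemma 3.** Let $0<p'<p<1/2$. There are $\alpha>0$ and an integer $K\ge6$ such that the following holds for all large $n$. Let $\mathcal A$ be designed for $V_p$, let $K\log n\le m\le n$, and put

$$\mathcal B_m=\{j\in\mathcal A_m:Z(V_{p'}^j)>2^{-2n}\}.$$

Then:

1. $|\mathcal B_m|\le2^{\alpha m/2}$;
2. $Z(V_{p'}^j)\le2^{-\alpha m}$ for every $j\in\mathcal A_m$ with $|j|\le\alpha m$.

*Proof:* See Appendix C. ∎

The rows that remain unreliable are thus much fewer than their Hamming weights. A little additional channel quality is enough to resolve them.

## V. Proposed Decoder

### A. Symmetrization

The receiver draws a word $d$ uniformly from the coset specified by the frozen bits. If $x$ was transmitted, then $c=x+d$ is uniform on $\mathcal C(\mathcal A)$, and $d$ is uniform on $\mathbb F_2^N$ and independent of $c$.

The channel from $c_i$ to $(d_i,Y_i)$ is a BMS channel of capacity $I(W)$, and recovering $c$ recovers $x$. From now on we may assume that $W$ is BMS and that the frozen bits are zero.

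### B. Decoding

Set $\Lambda=2^{n^K+2n^2+1}$.

**Algorithm 1.**

1. Give each window of level zero the list $\mathcal C_0$.
2. For $m=1,\ldots,n$, process each window of level $m$ as follows.
   - Form every word whose two halves belong to the lists of the two subwindows.
   - Discard the words outside $\mathcal C_m$.
   - Keep the $\Lambda$ words of largest likelihood under $W$ on this window, or all of them if there are fewer.
3. Output a most likely word in the list of level $n$.

Membership in $\mathcal C_m$ is tested with one inverse polar transform. An empty list is declared an error.

## VI. Performance Analysis

### A. Decodability of the Local Codes

**Lemma 4.** Under the hypotheses of Theorem 1, there is $K=K(p,C)\ge6$ such that the following holds for all large $n$ and all $m\le n$. The code $\mathcal C_m$ has a linear subcode $\mathcal C'_m$ of codimension at most $n^K$ for which

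$$H(X|Y)\le2^{-2n^2},$$

where $X$ is uniform on $\mathcal C'_m$ and $Y$ is its output under $W$.

*Proof:* See Appendix D. ∎

### B. Error Performance

We repeatedly use the inequality

$$\Pr\{P(X|Y)\le1/2\}\le H(X|Y),\tag{11}$$

which is Markov's inequality for $-\log P(X|Y)$.

The *rank* of a word in a window of level $m$ is the number of words of $\mathcal C_m$ that are at least as likely. By linearity and channel symmetry, the distribution of the rank of the transmitted word does not depend on that word. We may therefore take it to be a uniform word $X$ of $\mathcal C_m$.

Let $S$ be the coset of $\mathcal C'_m$ containing $X$. There are at most $2^{n^K}$ cosets, so

$$\Pr\{P(S|Y)<2^{-n^K-2n^2}\}\le2^{-2n^2}.$$

By symmetry, Lemma 4 applies to every coset. Together with (11), it gives

$$\Pr\{P(X|Y,S)\le1/2\}\le2^{-2n^2}.$$

Outside these two events, $P(X|Y)\ge1/\Lambda$, so the rank is at most $\Lambda$.

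There are fewer than $2N$ windows. Except with probability $4N2^{-2n^2}\le N^{-\log N}$, the transmitted word has rank at most $\Lambda$ in all of them. By induction on the level, its restriction then belongs to every list.

It remains to bound the probability that the transmitted word is not the unique most likely word of $\mathcal C(\mathcal A)$. Let $X$ now be uniform on that code, and let $Y'$ be its output under $V_p$. By (11), Lemma 2 and the chain rule, this probability is at most

$$H(X|Y)\le H(X|Y')\le\sum_{i\in\mathcal A}\big(1-I(V_p^i)\big)\le\sum_{i\in\mathcal A}Z(V_p^i).\tag{12}$$

This proves (3).

### C. Complexity

Each of the fewer than $2N$ windows tests and sorts at most $\Lambda^2$ words. The total time is $N^{O(1)}\Lambda^2\log\Lambda=2^{O(n^K)}$. This completes the proof of Theorem 1.

If a few more indices may be frozen, the obstacle in Remark 1 disappears. The following is a concatenation argument of the kind used in [10], [20].

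**Proposition 2.** Fix $0<p<1/2$, $\varepsilon>0$ and $0<\beta<1/2$. For large $N$, every $\mathcal A$ designed for $V_p$ has a subset $\mathcal A'$ with $|\mathcal A\setminus\mathcal A'|\le\varepsilon N$ and the following property. On every $W$ with $I(W)\ge1-h(p)$, the code with information set $\mathcal A'$ can be decoded in time $O(N\log N)$ with error probability at most $2^{-N^\beta}$.

*Proof:* See Appendix E. ∎

## VII. Extension to Interference Networks

We prove Theorem 2 with a randomized form of sliding-window superposition [15]. The randomization makes the channel seen by each code memoryless, so that Theorem 1 applies.

Fix a tuple in $\mathcal R$. Make the components of rate zero public and absorb them into $Q$. Reduce the other rates slightly, so that (2) is strict for nonempty $\mathcal S$. By continuity, we may take each $U_k$ to be a function of $Q$ and $r$ independent uniform bits $B_{k,1},\ldots,B_{k,r}$. Choose $\gamma>0$ and an integer $G$ such that

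$$\Big(1-\frac{\kappa^2}{G}\Big)I(U_{\mathcal S};Y_l\mid U_{\mathcal D_l\setminus\mathcal S},Q)\ge\sum_{k\in\mathcal S}(R_k+\gamma)\tag{13}$$

for all $l$ and all nonempty $\mathcal S\subseteq\mathcal D_l$. Then take an integer $F$ much larger than $(r+1)G$.

*Encoding.* Component $k$ has one polar code for each integer $s$ with $(r+1)G<s\le F$. Each is the length-$N$ code (1) for the BSC of capacity $R_k/F$. Messages and frozen bits are independent across codes.

At each channel use, draw $Q$, a uniform $\omega\in\{1,\ldots,F\}$, and uniform $\tau_1,\ldots,\tau_\kappa\in\{1,\ldots,G\}$. These draws are independent and public. Give the bit $B_{k,a}$ the *label*

$$\omega+\tau_k+aG.$$

At use $i$, this bit is the $i$th bit of the code of component $k$ with that label. If there is no such code, it is a public uniform bit. The labels within a component are distinct, so all the bits $B_{k,a}$ are independent and uniform. The rate of component $k$ tends to $(1-(r+1)G/F)R_k$.

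*Decoding.* Receiver $l$ decodes the codes of each component in $\mathcal D_l$ in increasing order of their labels. At any stage, let $\mathcal S$ be the set of unfinished components, and let $s_k$ be the next label for $k\in\mathcal S$.

As side information, the receiver uses the public draws, all bits of the finished components, and the bits of each $k\in\mathcal S$ with labels below $s_k$. It ignores the frozen bits of the other undecoded codes. With correct side information, code $(k,s_k)$ then sees a binary-input memoryless channel. Call its symmetric capacity $C_k$.

Put $\sigma_{k,a}=\tau_k+aG-s_k$. Given the $\tau$'s, the bit $B_{k,a}$ has label $s_k$ with probability exactly $1/F$. In that event, a bit $B_{k',a'}$ with $k'\in\mathcal S$ is in the side information exactly when $\sigma_{k',a'}<\sigma_{k,a}$. Hence

$$FC_k=\mathbb E_\tau\sum_{a=1}^r I\Big(B_{k,a};Y_l\,\Big|\,Q,\ U_{\mathcal D_l\setminus\mathcal S},\ \{B_{k',a'}:k'\in\mathcal S,\ \sigma_{k',a'}<\sigma_{k,a}\}\Big).$$

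All the $\sigma_{k,a}$ are distinct with probability at least $1-\kappa^2/G$. When they are, summing over $k\in\mathcal S$ gives a chain-rule expansion of the mutual information in (13). Therefore

$$\sum_{k\in\mathcal S}FC_k\ge\sum_{k\in\mathcal S}(R_k+\gamma).$$

Some $k\in\mathcal S$ thus has $C_k\ge(R_k+\gamma)/F$, which exceeds its design capacity. The receiver decodes that code by Theorem 1 and continues.

The decoding order is fixed in advance, and the number of codes does not depend on $N$. A union bound over the first incorrectly decoded code shows that the error probability vanishes. Averaging fixes the public randomness. Taking $F$ large proves Theorem 2. ∎

**Remark 2.** The information sets depend on the network only through the rates. Using the subcodes of Proposition 2 gives the same region in time $O(N\log N)$.

## VIII. Concluding Remarks

The universality of BSC polar codes under ML decoding can be realized in quasi-polynomial time, for any positive capacity margin. This suffices to achieve the Han–Kobayashi region with independently encoded standard polar codes.

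Two questions remain. The first is whether the unmodified code has a polynomial-time universal decoder. The second concerns short block lengths. Theorem 3 uses compactness, and the constant in Proposition 2 is exponential in the inner block length, so our results give no finite-length advantage over chaining.

## Appendix A: Proof of Lemma 1

Write $Z=Z(U)$. The measure $\nu(dx)=e^{-x/2}\Pr\{L\in dx\}$ is symmetric and has mass $Z$. For $u=2\ln(4/Z)$, its mass outside $[-u,u]$ is at most $2e^{-u/2}=Z/2$.

Partition $[-u,u]$ into at most $3u/\gamma$ intervals of length at most $\gamma$. Symmetry and the Cauchy–Schwarz inequality give

$$(\nu\otimes\nu)\{|x_1+x_2|\le\gamma\}=(\nu\otimes\nu)\{|x_1-x_2|\le\gamma\}\ge\frac{\gamma Z^2}{12u}.$$

The variable $L^+$ is a sum of two independent copies of $L$. Returning from $\nu\otimes\nu$ to their joint law loses at most a factor $e^{1/2}$ on this event. This proves the first inequality.

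For the second, take $\gamma=1$. Use $1-\tanh^2(1/2)>2/3$ and $Z(U^+)=Z^2\le Z$. ∎

## Appendix B: Proof of Theorem 3

Throughout this appendix $q\in[p',p]$, and constants may depend on $p'$ and $p$.

### A. The Derivative of a Synthesized Channel

Fix $j\in\{0,1\}^m$, and write $\mu(q)=\mu(V_q^j)$ and $\chi(q)=1-\mu(q)$. For $u\in\{0,1\}$, let $P_u$ be the output law when a uniform word of $ug_j+\operatorname{span}\{g_{j'}:j'>j\}$ is sent over $V_q$. Put

$$P=\frac{P_0+P_1}{2},\qquad t=\frac{P_0-P_1}{P_0+P_1},$$

so that $\chi=\sum_yP(y)t(y)^2$.

Parametrize $q=(1-e^{-2\tau})/2$. Both $P$ and $Pt$ satisfy $\partial_\tau f(y)=\sum_i\big(f(y^{(i)})-f(y)\big)$. Differentiating $(Pt)^2/P$ and reindexing the sum gives

$$\partial_\tau\chi=\sum_y\big(2t\,\partial_\tau(Pt)-t^2\,\partial_\tau P\big)=-\sum_i\sum_yP(y)\big(t(y)-t(y^{(i)})\big)^2 .$$

Translation by a word of $\operatorname{span}\{g_{j'}:j'\ge j\}$ multiplies $t$ by a constant sign. The last expectation can therefore be taken with $y$ equal to the Bernoulli($q$) noise. Since $dq/d\tau\le1$,

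$$\frac{d\mu}{dq}\ge\mathcal E(t).\tag{14}$$

In particular, $\mu$ is nondecreasing in $q$.

Under the noise distribution, $t$ is the soft bit of $V_q^j$, so $\operatorname{Var}t=\chi\mu$. By (9) and (14), $\frac{d}{dq}\ln(\mu/\chi)\ge1/C_0$. Integrating, with $1+\eta_0=e^{(p-p')/C_0}$, gives

$$\frac{\chi(p')}{\mu(p')}\ge(1+\eta_0)\frac{\chi(p)}{\mu(p)}.\tag{15}$$

Next take $f=1-t$, for which $\mathbb Ef^2=\mu$. Given $|t|=x$, the mean of $f^2\ln f^2$ is at least

$$(1-x^2)(1-x)\ln(1-x)\ge-(1-x^2).$$

By (8) and (14), $d\mu/dq\ge\mu(\ln(1/\mu)-1)/C_0$. Thus $e^{q/C_0}(\ln(1/\mu)-1)$ is nonincreasing, which gives

$$\mu(p')\le e^{\eta_0}\mu(p)^{1+\eta_0}.\tag{16}$$

### B. Sparsity of the Discrete Derivatives

Fix $b,\delta_1\in(0,1)$. Call a minus step of $j$ *variable* if the soft bit of the channel entering that step satisfies

$$\Pr\{|t|\ge b\}\ge\delta_1\qquad\text{and}\qquad\Pr\{|t|\le b/32\}\ge\delta_1 .$$

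We claim that if $j$ has at least $k$ variable steps, then for every coordinate $i$,

$$\|D_it\|_1\le\theta^k\|D_it\|_2,\qquad\theta=(1+\delta_1^2/16)^{-1/2}.\tag{17}$$

The function $t$ is computed by (5) on a binary tree whose leaves have values $\pm(1-2q)$. Let $v_1,\ldots,v_m$ be the soft bits of the siblings along the path from leaf $i$ to the root. They are independent, and $v_\ell$ has the law of the soft bit entering step $\ell$. The quantity $|D_it|$ is a function of these variables.

Let step $\ell$ be variable, and fix all siblings except $v_\ell$. Each map $x\mapsto vx$ or $x\mapsto(x+v)/(1+vx)$ is fractional linear and sends $[-1,1]$ into itself. The composition of the steps above $\ell$ therefore has the form

$$x\mapsto\frac{a_1x+a_0}{1+ux},\qquad|u|<1 .$$

Let $x$ and $\tilde x$ be the values entering step $\ell$ along the path, for the two values of leaf $i$. Then

$$|D_it|=|a_1-a_0u|\,|x-\tilde x|\cdot\frac{|v_\ell|}{(1+uv_\ell x)(1+uv_\ell\tilde x)} .$$

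The last factor is at least $b/4$ when $|v_\ell|\ge b$, and at most $b/8$ when $|v_\ell|\le b/32$. So $\phi=|D_it|$ has the following property.

> $(*)$ With the other variables fixed, each value of $\phi$ on $\{|v_\ell|\le b/32\}$ is at most half of each value on $\{|v_\ell|\ge b\}$.

Consider any nonnegative function $\phi$ of $v_\ell$ with this property, and let $w$ be its minimum on $\{|v_\ell|\ge b\}$.

- If $w\ge\mathbb E\phi/2$, comparison of two independent samples gives $\operatorname{Var}\phi\ge\delta_1^2w^2/4\ge\delta_1^2(\mathbb E\phi)^2/16$.
- Otherwise $\phi\le\mathbb E\phi/4$ with probability at least $\delta_1$, which gives a larger lower bound.

In both cases $\|\phi\|_1\le\theta\|\phi\|_2$.

Taking the $L^2$ norm in one variable preserves $(*)$ in every other variable. We may thus replace the $L^1$ norm by the $L^2$ norm one variable at a time, gaining a factor $\theta$ at each variable step. This proves (17).

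Combining (9), (14) and (17) gives

$$\frac{d\mu}{dq}\ge\frac{\chi\mu}{C_0}\,k\ln\frac1\theta.\tag{18}$$

### C. Separation Along Every Path

By (6) and (7), if the inequality of the theorem holds for $j$, then it holds for $j0$ and $j1$. Suppose the theorem is false. By König's lemma, there is an infinite binary sequence for which the inequality fails at every prefix.

Let $\mu_\ell,\chi_\ell$ be the parameters of its length-$\ell$ prefix under $V_p$, and let $\mu'_\ell,\chi'_\ell,Z'_\ell$ be those under $V_{p'}$. By (4),

$$\mu'_\ell\le\mu_\ell\le Z'_\ell\le\sqrt{\mu'_\ell},\qquad\chi_\ell\le\chi'_\ell\le2\chi_\ell.\tag{19}$$

*Case 1: $\inf_\ell\mu_\ell=0$.* A minus step increases $\mu$, so arbitrarily small values occur immediately after plus steps. At these times, Lemma 1 and (19) give

$$\mu'_\ell\ge\frac{Z'_\ell}{60\ln(4/Z'_\ell)}\ge\frac{\mu_\ell}{60\ln(4/\mu_\ell)} .$$

This contradicts (16).

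*Case 2: $\inf_\ell\chi_\ell=0$.* Put $\rho_\ell=\ln(\chi'_\ell/\chi_\ell)$, which is at most $\ln2$. Let $\eta_1=\frac12\ln(1+\eta_0)$. By (15) and (19), $e^{\rho_\ell}\ge(1+\eta_0)(1-2\chi_\ell)$. We can therefore choose

$$0<\delta<\min\{\chi_0,\ 1/4,\ \eta_1/24\}$$

so that $\rho_\ell\ge\eta_1$ whenever $\chi_\ell\le\delta$.

A minus step squares $\chi$, and a plus step does not decrease it. Hence there are intervals on which $\chi_\ell\le\delta$, which begin with $\chi_\ell\ge\delta^2$ and end with $\chi_\ell$ arbitrarily small. These intervals contain arbitrarily many minus steps.

On such an interval, each minus step doubles $\rho$, and so adds at least $\eta_1$. By (6), a plus step reduces $\rho$ by at most $-\ln(1-\chi'_\ell)\le4\chi_\ell$, and multiplies $\chi_\ell$ by at least $3/2$. A whole run of plus steps therefore reduces $\rho$ by at most $12\delta\le\eta_1/2$. An interval with $k$ minus steps has at most $k+1$ such runs, so $\rho$ is unbounded. This is a contradiction.

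*Case 3: both infima are positive.* By (19) and monotonicity in $q$, there is $\delta>0$ such that $\delta\le\mu(q)\le1-\delta$ for every prefix and every $q\in[p',p]$.

The sequence cannot be eventually constant, so it contains infinitely many minus steps immediately preceded by a plus step. The channel entering such a step has $\chi\ge\delta$. With $b=\sqrt{\delta/2}$, this gives $\Pr\{|t|\ge b\}\ge\delta/2$. Lemma 1 with $\gamma=b/16$ bounds $\Pr\{|t|\le b/32\}$ below by a positive constant depending only on $\delta$.

All these steps are thus variable, with the same $b$ and $\delta_1$ for every $q$. By (18), $d\mu/dq$ tends to infinity uniformly on $[p',p]$ as the prefix grows. This is impossible, since $0\le\mu\le1$. ∎

## Appendix C: Proof of Lemma 3

Let $T$ be given by Theorem 3. For a string $j$ of length $m\ge T$, put

$$z_T=\mu(V_p^{j_1\cdots j_T}),\qquad z'_T=Z(V_{p'}^{j_1\cdots j_T}).$$

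Continue both sequences along $j$, using $z\mapsto2z-z^2$ for a minus step and $z\mapsto z^2$ for a plus step. By (6) and (7), for $T\le\ell\le m$,

$$Z(V_{p'}^{j_1\cdots j_\ell})\le z'_\ell<z_\ell\le\mu(V_p^{j_1\cdots j_\ell}).\tag{20}$$

If $j\in\mathcal A_m$, then (10) gives

$$1-z_\ell\ge2^{-n-1}.\tag{21}$$

There are finitely many prefixes of length $T$. Hence there is $\eta\in(0,1]$ such that $z'_T\le z_T^{1+\eta}$ for all of them. Set $\alpha=\eta/12$, and choose an integer $K\ge16/\eta$ with $h(3/K)\le\alpha/4$.

### A. The Number of Unreliable Rows

Let $y=\log((1-z)/z)$, and define $y'$ from $z'$ in the same way. The gap $y'_T-y_T$ is at least a constant $\Delta>0$. The plus and minus maps become

$$y\mapsto y+\log(2+2^y),\qquad y\mapsto y-\log(2+2^{-y}).$$

With $v=2^y$, their derivatives are $1+v/(2+v)$ and $1+1/(2v+1)$. Both are at least 1, and their sum is at least $8/3$.

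So neither step decreases the gap, and at every prefix at least one of the two steps multiplies it by $4/3$ or more. Mark one such step at each prefix.

Let $j\in\mathcal B_m$. Since a step at most doubles $z'$, (20) gives $z'_\ell\ge2^{-3n}$ for every $\ell$. With (21), this bounds the gap by $4n+1$. For large $n$, the string therefore takes at most

$$\log_{4/3}\frac{4n+1}{\Delta}\le3\log n\le\frac{3m}{K}$$

marked steps. Its first $T$ bits and the positions of its marked steps determine it. Hence, for large $n$,

$$|\mathcal B_m|\le2^T\sum_{i\le3m/K}\binom mi\le2^{T+mh(3/K)}\le2^{\alpha m/2}.$$

### B. Rows of Small Weight

The relation $z'\le z^{1+\eta}$ is preserved by a plus step. It is also preserved by a minus step, because convexity gives

$$(2z-z^2)^{1+\eta}+(z^2)^{1+\eta}\ge2z^{1+\eta}.$$

Thus $x=-\log z$ and $x'=-\log z'$ satisfy $x'_\ell\ge(1+\eta)x_\ell$ throughout.

Consider $\Phi(z)=-\log(-\ln(1-z))$. A minus step decreases $\Phi$ by exactly 1. Grouping the terms of the power series in pairs gives

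$$-\ln(1-z)\le\frac2z\big(-\ln(1-z^2)\big),$$

so a plus step increases $\Phi$ by at most $x+1$.

Let $j\in\mathcal A_m$ have $a$ plus steps and $b$ minus steps after level $T$. By (21), $\Phi(z_m)\ge-\log(n+1)$. Summing the values of $x$ just before the plus steps, we obtain

$$\sum_{\text{plus}}x_\ell\ge b-a-\log(n+1)-O(1).$$

A plus step adds $x'_\ell$ to $x'$, and a minus step subtracts at most 1. Therefore

$$x'_m\ge(1+\eta)\sum_{\text{plus}}x_\ell-b\ge\eta m-3a-2\log(n+1)-O(1).$$

If $a\le\alpha m$ and $m\ge K\log n$, the right side is at least $5\eta m/8-O(1)$. For large $n$ this exceeds $\alpha m$, and (20) completes the proof. ∎

## Appendix D: Proof of Lemma 4

Choose $0<p_3<p_2<p_1<p$ with $1-h(p_3)\le C$. Apply Lemma 3 with $p'=p_1$. If $m<K\log n$, take $\mathcal C'_m=\{0\}$. Assume from now on that $m\ge K\log n$.

*Step 1: $\mathcal C_m$ has ML error probability at most $1/2$ on $V_{p_2}$.* Let $Y$ be the output of a uniform codeword $X$ under $V_{p_2}$. Add independent BSC noise to $Y$ to obtain an output $Y'$ of $V_{p_1}$. Put

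$$\mathcal H=\{j\in\mathcal B_m:|j|>\alpha m\}.$$

For each assignment of the information bits in $\mathcal H$, run SCD on $Y'$ with those bits prescribed. This produces a list of at most $2^{2^{\alpha m/2}}$ codewords, depending only on $Y'$. By Lemma 3, the run with the correct assignment fails with probability at most

$$\sum_{j\in\mathcal A_m\setminus\mathcal H}Z(V_{p_1}^j)\le2^{-n}+2^{-\alpha m/2}.$$

Two runs agree until the first index of $\mathcal H$ at which their assignments differ. By the weight bound in Section III-A, their outputs are at Hamming distance at least $2^{\alpha m}$.

Now select the word $x$ in the list that maximizes $\prod_iP(Y_i\mid x_i,Y'_i)$. Given $(X,Y')$, the $Y_i$ are independent. For either value of $y'$, the laws $P(\cdot\mid0,y')$ and $P(\cdot\mid1,y')$ are different. Their Bhattacharyya coefficient is therefore at most a constant $\zeta<1$.

If $X$ is in the list, any other fixed member ties or beats it with conditional probability at most $\zeta^{2^{\alpha m}}$. The total error probability is at most

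$$2^{-n}+2^{-\alpha m/2}+2^{2^{\alpha m/2}}\zeta^{2^{\alpha m}},$$

which is below $1/2$ for large $n$. ML decoding does at least as well. This auxiliary decoder is used only in the analysis.

*Step 2: a subcode with very small error probability.* There are at most $(N+1)^{n^3}$ words of weight at most $n^3$. A uniformly random parity check excludes each nonzero word with probability $1/2$. Hence some set of $n^5$ checks excludes all nonzero words of such weight.

Let $\mathcal C'_m$ be the subcode of $\mathcal C_m$ that satisfies these checks. Its codimension is at most $n^5\le n^K$. If it is $\{0\}$, there is nothing to prove. Otherwise its minimum distance exceeds $n^3$.

Revealing the coset of $\mathcal C'_m$ can only help a decoder of $\mathcal C_m$. So $\mathcal C'_m$ also has ML error probability at most $1/2$ on $V_{p_2}$. By Proposition 1, its error probability on $V_{p_3}$ is at most $e^{-cn^3}$.

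*Step 3: transfer to $W$.* By Fano's inequality, the conditional entropy of a uniform word of $\mathcal C'_m$ on $V_{p_3}$ is at most

$$h(e^{-cn^3})+Ne^{-cn^3}\le2^{-2n^2}$$

for large $n$. Since $I(W)\ge1-h(p_3)$, Lemma 2 gives the same bound on $W$. ∎

## Appendix E: Proof of Proposition 2

Let $M=2^m$ be a large constant, and put

$$\mathcal J=\{j\in\{0,1\}^m:Z(V_p^j)\le M^{-2}\}.$$

By [16], $|\mathcal J|/M\to1-h(p)$ as $M\to\infty$. Conservation of capacity in (7) then gives $\sum_{j\notin\mathcal J}I(V_p^j)=o(M)$. Every index in $\mathcal A$ has capacity at least $1/2$. So the number of such indices with prefix outside $\mathcal J$ is at most

$$\frac{2N}{M}\sum_{j\notin\mathcal J}I(V_p^j)\le\frac{\varepsilon N}{2}$$

when $M$ is large. We also require $h(1/M)<\varepsilon/4$.

Fix $\beta<\beta'<1/2$, and put

$$\mathcal O=\{i\in\{0,1\}^{n-m}:Z(V_{1/M}^i)\le2^{-N^{\beta'}}\}.$$

By [16], $\mathcal O$ omits at most a fraction $\varepsilon/2$ of the suffixes for large $N$. The set $\mathcal A'=\mathcal A\cap(\mathcal J\times\mathcal O)$ therefore has the required size.

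After symmetrization, decode each window of level $m$ in $\mathcal C(\mathcal J)$ by exhaustive ML search, breaking ties uniformly. This takes time $O(N)$. By (12), each window is wrong with probability at most $1/M$.

For each $j\in\mathcal J$, the coefficients of $g_j$ across the windows form a word of $\mathcal C(\mathcal O)$. By symmetry and independence, their estimates are the output of a BSC with crossover probability at most $1/M$. Apply SCD to each of these at most $M$ words. The total time is $O(N\log N)$, and the error probability is at most $N2^{-N^{\beta'}}\le2^{-N^\beta}$ for large $N$. ∎
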